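\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Counting Determined Circles without a Computer\\
\large Erd\H{o}s Problem 506}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n\ge4$ points in the plane, not all on one line or circle, determines
at least $1+\binom{n-1}2-\lfloor\frac{n-1}2\rfloor$ circles, except that for
$n=6,7,8$ the sharp bounds are $8,11,17$. The existing proofs of this theorem
rely on computer verification for $9\le n\le14$. We prove it by hand for every
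$n$. A lemma on simplicial line arrangements lets one inequality cover all
$n\ge13$. Together with the deletion of one point at a time, it also settles
$9\le n\le12$.
\end{abstract}

\section{Introduction}

\begin{definition}
A finite set $P\subset\mathbb R^2$ is \emph{admissible} if no line or circle
contains it. Write $c(P)$ for the number of circles that pass through three or
more of its points; lines do not count as circles. For $n\ge4$, let $c(n)$ be the
least value of $c(P)$ on admissible sets of $n$ points.
\end{definition}

Choose $n-1$ points of a circle so that they form as many antipodal pairs as
possible, and add the centre. The circles determined are the original one and one
for each nonantipodal pair. Hence
\begin{equation}\label{eq:F}
c(n)\le F(n):=1+\binom{n-1}2-\left\lfloor\frac{n-1}2\right\rfloor
=1+\left\lfloor\frac{(n-2)^2}2\right\rfloor .
\end{equation}

Elliott's argument \cite{elliott}, as corrected by Purdy and Smith
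\cite[\S2.1]{purdy-smith}, gives equality for $n\ge394$. The remaining orders were
settled in 2026 by Wang \cite[Theorem~1.2]{wang} and in parallel work of Wrona,
Paliy and others; see \cite[\S1]{cpw} for this history and for Jucovi\v c's
earlier results on $n\le6$. Wang uses computer searches for $7\le n\le14$ and the
classification of small simplicial arrangements for $n=13,15$. Cambie, Paliy and
Wrona then gave short proofs for $n=8$ and $n\ge15$ \cite[Theorem~1]{cpw}. They
leave $n=7$ and the computer-verified range $9\le n\le14$ to the earlier work.

We give a proof of the whole statement.

\begin{theorem}\label{thm:main}
One has $c(6)=8$, $c(7)=11$ and $c(8)=17$. For all other $n\ge4$, $c(n)=F(n)$.
\end{theorem}

The proof uses no computer and no catalogue of configurations. Beyond textbook
geometry it quotes two results, the inequalities \eqref{eq:KM} of Kelly and Moser
and \eqref{eq:langer} of Langer. Two ideas replace the searches. The first is
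Lemma~\ref{lem:octagon}, which excludes the critical equality case of Melchior's
inequality. The second is to count lines and circles together. This total obeys a
congruence modulo $3$ and changes in a known way when a point is deleted, so a
bound for one order can be carried to the next and rounded up.

Several other ideas are borrowed, and we prove them again where they are needed.
The count from a largest block, the weights in Lemma~\ref{lem:local}, the parity
of the defect, the adjoining of the inversion centre, and the pairing of chords on
a radical axis all appear in \cite[Lemmas~2.1, 3.1, 6.1 and \S\S5, 6.3, 7]{wang}.
Lemma~\ref{lem:local} refines \cite[Lemma~2]{cpw} by keeping its error terms. For
$n=8$ and $n\ge15$ our lower bounds are essentially those of \cite{cpw}.

\section{Notation and basic tools}

Throughout, $P$ is admissible and has $n$ points. A \emph{block} is the
intersection of $P$ with a line or circle, provided it has at least three points.
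Each triple lies in exactly one block. Let $m=m(P)$ be the number of blocks, $m_k$
the number of size $k$, and $\ell$ the number of line blocks, so that
\[
c(P)=m-\ell .
\]
Let $K$ be the largest size of a block and $r=n-K$.

We shall use the fact that the three diagonal points of a real complete quadrangle
are not collinear. Dually, the three diagonals of a complete quadrilateral are not
concurrent.

\subsection{Counting from a largest block}

Place $P$ on a sphere by stereographic projection with pole $N$. The blocks become
the planes spanned by $P$, and the line blocks become those through $N$. No three
points of the sphere are collinear.

Fix a block $B$ of size $K$ and put $R=P\setminus B$. A \emph{chord} is a line
through two points of $B$. Let $y,z$ be points of the sphere off the plane of $B$.
The line $yz$ meets that plane in a point off the sphere, possibly at infinity,
which we call the \emph{trace} of $yz$. A chord is coplanar with $y,z$ exactly
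when it passes through the trace. Such chords share no point of $B$, so there are
at most $\lfloor K/2\rfloor$ of them. If there are exactly that many, the pair
$yz$ is \emph{full}. Distinct pairs with the same trace are disjoint.

\begin{lemma}\label{lem:hexagon}
Let $K=6$. Among five points of the sphere off the plane of $B$, at least two
pairs are not full. If the five points lie in a plane that avoids $B$, at least
four pairs are not full.
\end{lemma}

\begin{proof}
Consider the three chords through the trace of a full pair. If the trace is inside
the circle of $B$, they cross pairwise and are the long diagonals of the hexagon.
Otherwise one chord separates the other two, so they are a long diagonal and the
two sides disjoint from it. Thus there are at most four such traces, one inner and
three outer. A long diagonal joins the inner one to each outer one, so a line that
is not a chord contains at most three. Each trace serves at most two of the ten
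pairs.
\end{proof}

\begin{lemma}\label{lem:largest}
One has $c(P)\ge F(n)$ in each of these cases: $r=1$; $K\ge5$ and $r\le3$;
$(K,r)=(6,4)$; $K\ge7$ and $r<K$.
\end{lemma}

\begin{proof}
Let $B$ be a circle block. The planes through a chord partition $R\cup\{N\}$. The
number of classes is at least $r+1$ minus the number of pairs within classes, and
every class but that of $N$ gives a circle. Summing over the chords and counting
$B$ itself, we get
\[
c(P)\ge E:=1+r\binom K2-\binom{r+1}2\left\lfloor\frac K2\right\rfloor ,
\]
with a gain of at least one for every pair that is not full. If $B$ is a line
block, the same count on $R$ gives $c(P)\ge E-1+r\lfloor K/2\rfloor$. For
$(K,r)=(6,4)$ we have $E=31$, so Lemma~\ref{lem:hexagon} gives $c(P)\ge33=F(10)$.

For the other cases, note that $E-(K+r-2)^2/2$ is concave in $r$. It is positive
at $r=1$, where $E=F(n)$. It is positive at $r=3$ for $K=5,6$, where $E=19,28$. At
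$r=K-1$ we have $E=1+\binom K2\lfloor\frac{K-1}2\rfloor$. This is $64$ for $K=7$,
is $85$ for $K=8$, and exceeds $2K(K-1)$ for $K\ge9$, so it exceeds $(2K-3)^2/2$.
\end{proof}

In proving the lower bounds we may therefore assume $n\ge5$ and
\begin{equation}\label{eq:K}
K\le3\ \ (n=5),\quad K\le4\ \ (6\le n\le8),\quad K\le5\ \ (n=9,10),\quad
K\le\max\{6,n/2\}\ \ (n\ge11).
\end{equation}

\subsection{Line-arrangement inequalities}

Let $Q$ be a noncollinear set of $q$ points in the real plane, and let $t_i$ count
the lines containing exactly $i\ge2$ of them. Counting pairs gives
$\sum\binom i2t_i=\binom q2$. Kelly and Moser \cite{kelly-moser} proved
\begin{equation}\label{eq:KM}
t_2\ge3q/7 .
\end{equation}
Langer's inequality \cite{langer}, in the form of \cite[Theorem~1.1]{dezeeuw},
states that
\begin{equation}\label{eq:langer}
\sum_i i\,t_i\ge q(q+3)/3\qquad\text{if at most $2q/3$ points of $Q$ are collinear.}
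\end{equation}
Define the \emph{defect} of $Q$ by $\delta(Q)=\sum_i(3-i)t_i-3$. The first
assertion below is Melchior's inequality \cite{melchior}.

\begin{lemma}\label{lem:defect}
One has $\delta(Q)\ge0$, with equality exactly when all faces of the dual
projective line arrangement are triangles. If $q$ is even, then $\delta(Q)\ne1$.
\end{lemma}

\begin{proof}
The arrangement has $\sum t_i$ vertices and $\sum it_i$ edges. Euler's formula
shows that $\delta(Q)$ is the sum, over the faces, of the number of sides minus
three. For even $q$, colour the faces by the sign of the product of the $q$ linear
forms. Each edge borders one face of each colour. If $\delta(Q)=1$, counting edges
by one colour gives $0$ modulo $3$, and counting by the other gives $1$.
\end{proof}

In particular $P$ has at least three two-point lines, and by \eqref{eq:KM} at
least five if $n\ge10$. A line block contains at least three pairs, so
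\begin{equation}\label{eq:lines}
\ell\le2,\ 4,\ 6,\ 8,\ 11,\ 13,\ 16\qquad\text{for}\qquad n=5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 11 .
\end{equation}

\begin{lemma}\label{lem:octagon}
Suppose that all faces of a real projective line arrangement are triangles, and
that one line carries exactly four triple points and no point of higher
multiplicity. Then the arrangement has ten lines, five of which are concurrent.
\end{lemma}

\begin{proof}
Send that line to infinity. The others form four parallel pairs, together with
some \emph{single} lines parallel to no other. Each has two unbounded edges, its
\emph{rays}. Order all rays cyclically at infinity. Consecutive rays bound a
triangular face. So they start at the same vertex if they are not parallel, and at
the two ends of an edge if they are. The latter happens eight times. Hence the
starting points form a cycle of edges $v_0v_1\cdots v_7$, with indices modulo $8$.

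Two parallel lines occur in opposite orders at their two ends. Hence the first ray
at $v_i$ and the last ray at $v_{i+3}$ belong to the same line. The paired lines
are therefore
\[
L_i=v_iv_{i+3},\qquad L_i\parallel L_{i+4},
\]
and each single line is some $v_iv_{i+4}$. All finite vertices of a line lie on
the segment between the two points naming it. The $v_i$ are distinct:
$v_i\ne v_{i+3}$ because $L_i$ crosses a parallel pair, and any other coincidence
would make two of the $L_j$ equal.

Call $v_i$ a \emph{corner} if it is a vertex of the convex hull of
$v_0,\dots,v_7$. Every line through a corner has a ray starting there, and these
rays point into an open half-plane. The edge following the last ray is thus
opposite to the first ray, and symmetrically. So
\begin{equation}\label{eq:corner}
v_{i+1}\in[v_i,v_{i+3}]\quad\text{and}\quad v_{i-1}\in[v_i,v_{i-3}]
\qquad\text{at a corner }v_i .
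\end{equation}
If $v_i$ and $v_{i+1}$ were both corners, we would have $L_i=L_{i-2}$. There are
at least three corners, so two of them are two steps apart, say $v_7$ and $v_1$.
By \eqref{eq:corner} there are affine coordinates in which
\[
v_4=(0,0),\quad v_0=(1,1),\quad v_2=(a,0),\quad v_1=(b,0),\quad
v_6=(0,a'),\quad v_7=(0,b'),
\]
with $v_0=L_6\cap L_7$, $1<a<b$ and $1<a'<b'$. Then $L_0$ is the line $x=1$ and
$L_5$ is the line $y=1$. The vertex $(1,0)$ lies on $[v_0,v_3]$. If it were not
$v_3$, then $v_3$ would be the only $v_i$ below the $x$-axis, hence a corner, and
\eqref{eq:corner} would give $a=1$. So $v_3=(1,0)$, and likewise $v_5=(0,1)$; see
Figure~\ref{fig:octagon}.

Of the twelve possible lines, $L_7$ and $v_0v_4$ pass through $v_0$, and all the
others pass through $v_3$, $v_5$ or $v_6$. Hence
\[
p=L_3\cap L_5=(1-1/a',\,1)=(1/b,\,1)
\]
is a double point. Consider the triangular face in the angle $v_3pv_0$. Its third
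side meets $L_5$ in $(p,v_0]$. It meets $L_3$ strictly between $p$ and $v_3$,
because $L_2$ crosses that segment. So the line of this side avoids $v_3,v_5,v_6$.
It is not $L_7$, which is parallel to $L_3$. It is therefore $v_0v_4$, and $pv_0$
is an edge.

The lines $v_2v_6$ and $v_3v_7$ would cross this edge, at $x=a/b$ and $x=1-1/b'$.
So they are absent, and by symmetry so is $v_1v_5$. This leaves ten lines, and
$L_0,L_5,L_6,L_7,v_0v_4$ meet at $v_0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6,every node/.style={font=\small}]
\coordinate (v0) at (1,1);     \coordinate (v1) at (2.618,0);
\coordinate (v2) at (1.618,0); \coordinate (v3) at (1,0);
\coordinate (v4) at (0,0);     \coordinate (v5) at (0,1);
\coordinate (v6) at (0,1.618); \coordinate (v7) at (0,2.618);
\coordinate (p) at (0.382,1);
\fill[gray!30] (p)--(v0)--(0.618,0.618)--cycle;
\draw (v0)--(v3)--(v6)--(v1)--(v4)--(v7)--(v2)--(v5)--cycle;
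\draw[dashed] (v0)--(v4);
\foreach \i in {1,2,3,4}{\fill (v\i) circle (1pt) node[below] {$v_\i$};}
\foreach \i in {5,6,7}{\fill (v\i) circle (1pt) node[left] {$v_\i$};}
\fill (v0) circle (1pt) node[above right] {$v_0$};
\fill (p) circle (1pt); \node at (0.45,1.13) {$p$};
\end{tikzpicture}
\caption{The bounded parts of $L_0,\dots,L_7$ and the face at $p$.}
\label{fig:octagon}
\end{figure}

\subsection{Inversion and counting identities}

For $x\in P$, let $Q_x$ be the image of $P\setminus\{x\}$ under an inversion
centred at $x$. It is a noncollinear set of $q=n-1$ points. Its $i$-point lines,
counted by $t_i(x)$, correspond to the blocks of size $i+1$ through $x$. Those
passing through $x$ correspond to line blocks.

Let $d_x\le q/2$ be the number of line blocks through $x$, and let
$k_1,\dots,k_{d_x}$ be their sizes. Put
\[
\lambda_x=\sum_j\frac1{k_j},\qquad \Phi_x=\sum_i\frac{t_i(x)}{i+1}-\lambda_x,
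\qquad \delta_x=\delta(Q_x),\qquad \delta_x^+=\delta(Q_x\cup\{x\}).
\]
Then $\sum_x d_x\ge3\ell$, $\sum_x\lambda_x=\ell$ and $\sum_x\Phi_x=c(P)$.
Adjoining $x$ to $Q_x$ lengthens $d_x$ lines and creates $q-\sum(k_j-1)$ two-point
lines. Therefore
\begin{equation}\label{eq:adjoin}
\sum_jk_j=n-1+\delta_x-\delta_x^+ .
\end{equation}
Lemmas~\ref{lem:defect} and~\ref{lem:octagon} now give the following.

\begin{corollary}\label{cor:defect}
\textup{(a)} If $n$ is odd, then $\delta_x\ne1$. If $n$ is even, then
$\delta_x^+\ne1$.

\textup{(b)} If $d_x=4$ and every $k_j$ equals $3$, then $\delta_x^+\ne0$, unless
$n=10$ and $K\ge6$.
\end{corollary}

Deleting $x$ destroys exactly the three-point blocks through it, so
\begin{equation}\label{eq:delete}
m(P)=m(P\setminus\{x\})+t_2(x).
\end{equation}
Finally, let $K\le6$ and $D=\sum_x\delta_x$. Summing the definition of the defect
gives
\begin{equation}\label{eq:t2}
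\sum_xt_2(x)=3m_3=3n+D+5m_5+12m_6 .
\end{equation}
Together with $\binom n3=m_3+4m_4+10m_5+20m_6$, this yields
\begin{equation}\label{eq:m}
4(m+m_6)=\binom n3+3n+D-m_5,\qquad m+m_6\equiv\binom n3\pmod3 .
\end{equation}

\section{A uniform proof for \texorpdfstring{$n\ge13$}{n>=13}}

\begin{lemma}\label{lem:local}
If $K\le\kappa\le n/2$, then every $x\in P$ satisfies
\[
36\Phi_x\ge n^2-3n+20+\frac{(n-4)(n-7)}\kappa+G_x,
\]
where
\[
G_x=\Bigl(2+\frac6\kappa\Bigr)\delta_x+4\delta_x^+
+\sum_j4\Bigl(k_j-\frac9{k_j}\Bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
For $2\le i\le\kappa-1$,
\[
\frac1{i+1}-\frac{i(i-1)+2(\kappa+1)(3-i)+(\kappa-2)i}{12\kappa}
=\frac{(i-2)(i-3)(\kappa-1-i)}{12\kappa(i+1)}\ge0 .
\]
Multiply by $36t_i(x)$ and sum. The pair count, the definition of $\delta_x$ and
\eqref{eq:langer} give
\[
36\sum_i\frac{t_i(x)}{i+1}\ge q^2+3q+18+\frac{(q-3)(q-6)}\kappa
+\Bigl(6+\frac6\kappa\Bigr)\delta_x .
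\]
By \eqref{eq:adjoin},
$36\lambda_x=4(q+\delta_x-\delta_x^+)-\sum_j4(k_j-9/k_j)$. Subtract, and put
$q=n-1$.
\end{proof}

\begin{theorem}
If $n\ge13$, then $c(P)\ge F(n)$.
\end{theorem}

\begin{proof}
By \eqref{eq:K} we may apply Lemma~\ref{lem:local} with
$\kappa=\lfloor n/2\rfloor$. For $n\ge16$ it gives
\[
36c(P)-18(n-2)^2\ge(n-1)(n^2-20n+72)>0 .
\]
For $n=15$ it gives $36c(P)\ge15\cdot212>36\cdot84$.

A line block of size $3$ adds $0$ to $G_x$, one of size $4$ adds $7$, and a longer
one adds more than $12$. For $n=14$, if $G_x<2$, then $\delta_x=\delta_x^+=0$ and
\eqref{eq:adjoin} reads $3d_x=13$. So $G_x\ge2$, and
$36c(P)\ge14\cdot186>36\cdot72$.

For $n=13$, suppose that $G_x<8$. If some $k_j$ exceeds $3$, then it equals $4$,
all others equal $3$, and $\delta_x=\delta_x^+=0$. This contradicts
\eqref{eq:adjoin} modulo $3$. So all $k_j$ equal $3$. Then
$\delta_x\equiv\delta_x^+\pmod3$, and the two defects are both $1$ or both $0$.
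Corollary~\ref{cor:defect}(a) excludes the first case. In the second $d_x=4$,
which part (b) excludes. Thus $G_x\ge8$, and $36c(P)\ge13\cdot167>36\cdot60$.

Since $F(15)=85$, $F(14)=73$ and $F(13)=61$, the proof is complete.
\end{proof}

\section{The cases \texorpdfstring{$9\le n\le12$}{9<=n<=12}}

The required bounds are $25$, $33$, $41$ and $51$. We first estimate the total
number of blocks.

\subsection{Lower bounds for the number of blocks}

\begin{lemma}\label{lem:blocks}
\textup{(a)} If $n=9$ and $K\le5$, then $m\ge36$, and equality requires $K=5$.

\textup{(b)} If $n=10$ and $K\le5$, then either $m\ge45$, or $m=42$,
$(m_3,m_4,m_5)=(20,20,2)$, $t_2(x)=6$ for all $x$, and the two five-point blocks
partition $P$.

\textup{(c)} If $n=11$ and $K=6$, then $m\ge57$.
\end{lemma}

\begin{proof}
Take $B$ and $R$ on the sphere as before. For a pair $yz$ in $R$, let
$\lfloor K/2\rfloor-h_{yz}$ be the number of chords through its trace, and put
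$h=\sum h_{yz}$. Say that a block \emph{touches} $B$ if it contains exactly one
point of $B$. The pair $yz$ lies in $2h_{yz}+1$ touching blocks when $K=5$, and in
$2h_{yz}$ when $K=6$. Let $e$ be the number of touching blocks of size three.

For a block with two points in $B$ and $j$ in $R$, write
$1=j-\binom j2+\binom{j-1}2$. Over all such blocks, $j$ sums to $r\binom K2$ and
$\binom j2$ sums to $\binom r2\lfloor K/2\rfloor-h$. Also $\binom{j-1}2\ge1$ when
$j\ge3$. Adding the other blocks, we obtain
\begin{equation}\label{eq:blocks}
m\ge1+r\binom K2-\binom r2\left\lfloor\frac K2\right\rfloor+h+e+m(R),
\end{equation}
where $m(R)$ is the number of planes spanned by $R$.

(a) If $K\le4$, then $\delta_x=25-3t_3(x)$. So $\delta_x\ge4$ by
Corollary~\ref{cor:defect}(a), and \eqref{eq:m} gives $4m\ge147$.

Let $K=5$. Then $3\mid m$ and $m\ge29+h+e+m(R)$, so it suffices to show
$h+e+m(R)\ge5$. If $R$ is not coplanar, then $m(R)=4$. Also $h+e\ge1$, since
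otherwise the touching blocks would partition the six pairs of $R$ into triangles.
Now let $R$ lie in a block $C$. If $C$ avoids $B$, then $e\ge6$. Otherwise
$C\cap B=\{a\}$ and $e=2h$. The trace of a full pair is then a diagonal point of
the quadrangle $B\setminus\{a\}$, and lies on the line common to the two planes.
There are at most two such points, hence at most four full pairs. So $h\ge2$ and
$h+e\ge6$.

(b) The pair count makes $t_2(x)$ a multiple of $3$, so $t_2(x)\ge6$ by
\eqref{eq:KM}. By (a) and \eqref{eq:delete}, $m\ge42$, and $3\mid m$. If $m=42$,
then $t_2(x)=6$ for every $x$, and every $x$ is avoided by some five-point block.
Equations \eqref{eq:t2} and \eqref{eq:m} give $m_3=20$ and $m_5=2$, and the claim
follows.

(c) By \eqref{eq:blocks} we need $h+e+m(R)\ge11$, where $m(R)$ is $10$, $7$ or
$1$. By Lemma~\ref{lem:hexagon} at least two pairs are not full, which settles
$m(R)=10$. No pair in a touching block is full. So if $h\le3$, at most one
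touching block has more than three points. Each pair that is not full then lies in
a touching block of size three, and $e\ge2$. Thus $h+e\ge4$ always, which settles
$m(R)=7$. Finally, let $R$ lie in a block $C$. If $C$ touches $B$, then $h\ge10$.
Otherwise $C$ avoids $B$, so $e=2h$, and $h\ge4$ by Lemma~\ref{lem:hexagon}.
\end{proof}

\subsection{Nine and ten points}

For $n=9$, Lemma~\ref{lem:blocks}(a) and \eqref{eq:lines} give
$c(P)\ge36-11=25$.

Let $n=10$ and suppose that $c(P)\le32$. Since $\ell\le13$, either $m=45$ and
$\ell=13$, or $m=42$ and $\ell\ge10$.

In the first case the thirteen line blocks cover at most $40$ pairs, so all have
size three. As $\sum d_x=39$, nine points have $d_x=4$. At these points
$\delta_x^+\ge2$ by Corollary~\ref{cor:defect}, so $\delta_x\ge5$ by
\eqref{eq:adjoin}. Then \eqref{eq:m} gives $m_5=D-30\ge15$. This would need $150$
triples, and there are only $120$.

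In the second case Lemma~\ref{lem:blocks}(b) splits $P$ into five-point blocks $A$
and $B$, and gives $\delta_x=2$ for all $x$. By \eqref{eq:adjoin}, $d_x\le3$.
Hence there are exactly ten line blocks, all of size three, with three through
each point. In particular $A$ and $B$ lie on circles $\alpha$ and $\beta$. We
shall show that every line block is tangent to one of them.

Let $\rho$ be the radical axis of $\alpha$ and $\beta$, taken at infinity if they
are concentric. It avoids $P$, so each of its points lies on at most two chords of
$A$ and two of $B$. A four-point block consists of a chord of $A$ and a chord of
$B$, and these meet on $\rho$ by the radical axis theorem. Thus each chord lies in
at most two such blocks, and in exactly two because $m_4=20$. It follows that the
chords meet $\rho$ in five points, each lying on two chords of $A$ and two of $B$.

For $a\in A$, exactly one of these five points, say $p_a$, lies on no chord of $A$
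through $a$. Label $A=\{a,b,c,d,e\}$ so that $p_a=bc\cap de$ and
$ab\cap ce\in\rho$. The chord meeting $ac$ on $\rho$ is $bd$ or $be$. It is $bd$,
since otherwise there would be two choices for $p_d$. Pascal's theorem for the
degenerate hexagon $aabdec$ now shows that the tangent to $\alpha$ at $a$ meets
$de$ on $\rho$, that is, at $p_a$. A line block consisting of $a$ and two points
of $B$ passes through one of the five points, and is not a chord of $A$. So it is
the tangent $ap_a$. The same holds with $A$ and $B$ exchanged.

The ten line blocks are therefore the tangents at the ten points. Each point lies
on its own tangent and on two tangents to the other circle, so it is outside that
circle. Orient $\alpha$. Each point of $B$ lies on exactly one forward tangent ray
of $\alpha$. This ray starts at a point of $A$, which is outside $\beta$, so it
contains both points of $B$ on its line. These rays split the five points of $B$
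into pairs, a contradiction. Hence $c(10)=33$.

\subsection{Eleven points}

Suppose that $c(P)\le40$. Then $m\le56$ by \eqref{eq:lines}, so $K\le5$ by
Lemma~\ref{lem:blocks}(c). Both $m$ and $t_2(x)$ are now multiples of $3$, and
$t_2(x)\ge6$ by \eqref{eq:KM}.

Call $y$ \emph{special} if $m(P\setminus\{y\})=42$. Then two five-point blocks
partition $P\setminus\{y\}$, and every other five-point block meets both and
contains $y$. So there is at most one special point, and it has $t_4(y)=m_5-2$. By
\eqref{eq:delete} and Lemma~\ref{lem:blocks}(b),
\[
t_2(y)=m-42\quad\text{if $y$ is special},\qquad
t_2(x)\le m-45\quad\text{if $x$ is not}.
\]
Thus $m$ is $51$ or $54$.

If $m=51$, then \eqref{eq:t2} and \eqref{eq:m} give $\sum t_2(x)=39+6m_5$. This is
not $66$, so there is a special point $y$, the sum is $69$, and $t_4(y)=3$. Take
one five-point block through $y$. Some point $z$ of it lies in neither of the
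other two. Then $t_4(z)=2$ and $t_2(z)=6$, so $\delta_z=1$, contrary to
Corollary~\ref{cor:defect}(a).

If $m=54$, the same equations give $D=18+m_5$ and
$51+6m_5=\sum t_2(x)\le102$. So $D\le26$. Also $\ell\ge14$, whence
$\sum(d_x-3)\ge9$. If $d_x=4$, then $\delta_x\ge3$ by \eqref{eq:adjoin} and
Corollary~\ref{cor:defect}(b). If $d_x=5$, then $\delta_x\ge5$. In that case
$Q_x\cup\{x\}$ has $t_2(x)-5$ two-point lines, so $t_2(x)\ge10$ by \eqref{eq:KM}
and $x$ is special. Since $D<27$, a special point $y$ must have $d_y=5$, and then
$D\ge5+7\cdot3=26$. This forces $m_5=8$ and $t_4(y)=6$. But then
$\delta_y=12-6-3<5$, a contradiction. Hence $c(11)=41$.

\subsection{Twelve points}

Here $K\le6$. Fix $x$, drop it from the notation, and put $w=t_4+3t_5$. The pair
count and the definition of $\delta$ give $3t_3+7t_4+12t_5=52-\delta$. It follows
that
\[
w\equiv1-\delta\pmod3,\qquad \sum it_i=58+\delta-w,\qquad 60\Phi=320-s,
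\]
where $s=60\lambda-15\delta+3w+t_5$. Suppose that $c(P)\le50$, that is,
$\sum_xs_x\ge840$.

By \eqref{eq:langer}, $w\le6+\delta$. Also $w\le7$, because $Q_x$ has only eleven
points. Indeed, three five-point lines would need twelve points. If $t_5=2$, at
most two points lie off those lines, so $t_4\le1$. If $t_5=1$, each four-point
line uses at least three of the other six points, and each of these is used at
most twice, so $t_4\le4$. Finally, seven four-point lines would have $28$
incidences. Since $\binom u2\ge2u-3$ for integers $u$, they would form at least
$56-33>\binom72$ intersecting pairs.

Next we bound $\lambda\le d/3$ using \eqref{eq:adjoin}. If $\delta\le1$, then
$d\le3$ by Corollary~\ref{cor:defect}(b). If $\delta=2$ and $d=4$, the sizes are
$3,3,3,4$ by Corollary~\ref{cor:defect}(a). If $\delta=3$, then $d\le4$, and in
all cases $d\le5$. With $t_5\le\lfloor w/3\rfloor$ we obtain these upper bounds:
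\[
\begin{array}{c|cccccc}
\delta&0&1&2&3&4&\ge5\\ \hline
60\lambda&60&60&75&80&100&100\\
w&4&6&5&7&6&7\\
s-t_5&72&63&60&56&58&121-15\delta\\
s&73&65&61&58&60&123-15\delta
\end{array}
\]

If $K\le5$, then $t_5=0$, and $\sum s_x\ge840$ allows at most two points with
$\delta_x>0$. So $\ell\le10+\frac{10}3$ and $5m_5\le40+14$. By \eqref{eq:m},
$4m\ge246$ and $m\equiv1\pmod3$. Hence $m\ge64$ and $c(P)\ge64-13=51$, a
contradiction.

If $K=6$, delete a point outside a six-point block. The remaining set has
$m+m_6\ge58$ by Lemma~\ref{lem:blocks}(c), and so $m+m_6\ge60$ by the congruence
in \eqref{eq:m}. For $P$ itself, \eqref{eq:delete} and \eqref{eq:KM} give
$m+m_6\ge65$, which rounds up to $67$. Thus $D\ge12$ by \eqref{eq:m}. The table
shows that $s\le73-\frac{13}4\delta$, so $\sum s_x\le876-39<840$, again a
contradiction. Hence $c(12)=51$.

\section{The cases \texorpdfstring{$4\le n\le8$}{4<=n<=8}}

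By \eqref{eq:K} we may assume $n\ge5$ and $K\le4$, so that
\[
c(P)=\binom n3-3m_4-\ell .
\]

\begin{lemma}\label{lem:seven}
Seven points of a sphere, no five coplanar, span at most six four-point planes.
\end{lemma}

\begin{proof}
Project from one of the points, $x$. The six images satisfy $t_2+3t_3=15$ and
$t_2\ge3$, so $x$ lies on at most four of the four-point planes. If there are
seven such planes, every point lies on exactly four. The images are then the
vertices of a complete quadrilateral. Each of the three planes avoiding $x$ gives
four vertices with no three collinear, that is, two pairs of opposite vertices. So
the pairwise intersections of these planes project to the three diagonals. The
planes have a common point in projective space, which makes the diagonals
concurrent. This is impossible.
\end{proof}

\subsection{The lower bounds}

We use \eqref{eq:lines} in each case. For $n=5$ we have $K=3$ and
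$c(P)\ge10-2>F(5)$.

For $n=6$, the complements of the four-point blocks are disjoint pairs, so
$m_4\le3$. Thus $c(P)\le7$ forces $m_4=3$ and $\ell=4$. The four line blocks cover
at most twelve pairs, so each has size three. Then $P\cup\{N\}$ contradicts
Lemma~\ref{lem:seven}. Hence $c(P)\ge8$.

For $n=7$, Lemma~\ref{lem:seven} gives $c(P)\ge35-18-6=11$.

For $n=8$ we have $\delta_x=18-3t_3(x)$, so $t_3(x)\le6$ and $m_4\le12$. If
$t_3(x)=6$, then \eqref{eq:adjoin} and Corollary~\ref{cor:defect}(a) give
$\sum k_j\le7$ and $\sum k_j\ne6$. Such a point lies on at most one line block of
each size.
\begin{itemize}
\item If $m_4\le10$, then $c(P)\ge26-8=18$.
\item If $m_4=11$, at least four points have $t_3(x)=6$. So
$3\ell\le4\cdot2+4\cdot3$, and $c(P)\ge23-6=17$.
\item If $m_4=12$, every point has $t_3(x)=6$. There are then at most two line
blocks of each size. Two of size four would cover $P$ and leave none of size
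three. So $c(P)\ge20-3=17$.
\end{itemize}

\subsection{The exceptional constructions}

The first two examples are those of \cite[Figure~1]{cpw}. An equilateral triangle
and the midpoints of its sides have three collinear triples and three four-point
circles, whose diameters are the sides. Thus $c(6)\le20-9-3=8$. Adding the centre
creates three more collinear triples and three more four-point circles, whose
diameters join the centre to the vertices. Thus $c(7)\le35-18-6=11$.

For eight points we stretch Segre's cube \cite[p.~182]{elliott}. The vertices
$(\pm1,\pm1,\pm\sqrt3)$ of a box span twelve four-point planes and eight
three-point planes. The point $(-1,2,0)$ lies on their circumsphere and on three
of these planes, namely $x=-1$ and $x+y\pm z/\sqrt3=1$. Stereographic projection
from this point gives $c(8)\le20-3=17$.

Together with \eqref{eq:F}, these examples attain all the lower bounds, and
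Theorem~\ref{thm:main} is proved.

\end{document}
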